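\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inr}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Flux}{\operatorname{Flux}}

\begin{document}

\title[Displaceable Stein Surfaces]{Displaceable Stein Surfaces and Exact Fillings with Arbitrary Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

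\begin{abstract}
We show that a Weinstein $4$-manifold that is Hamiltonian displaceable in its completion need not be subcritical. The examples are Stein structures on $\Sigma_g\times D^2$, where $\Sigma_g$ is a closed surface of any genus $g\ge 2$, and no other oriented disk bundle over a closed oriented surface has a displaceable Liouville structure. The contact boundaries of the examples are hypertight. We use the displacing isotopy to construct Liouville structures on $\Sigma_g\times S$ for every compact connected oriented surface $S$ with nonempty boundary, and to find a single closed contact $3$-manifold whose exact fillings realize every finitely presented group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A compact subset of a symplectic manifold is displaceable if a Hamiltonian isotopy moves it off itself. For a Liouville domain $W$, viewed as a subset of its completion, this is a strong condition. It forces the intersection form of $W$ to vanish, see \cite{FSvK}, and it rules out closed exact Lagrangian submanifolds \cite{Gromov}. It also implies the vanishing of Rabinowitz Floer homology \cite{CF} and of symplectic homology \cite{Kang,Ritter}.

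The standard source of displaceable domains is a splitting. If the completion has the form $V\times\C$, then translations of the second factor displace every compact set. This covers all subcritical Weinstein domains, that is, those built from handles of index less than half the dimension, see \cite{BC} and \cite[Section 14.4]{CE}. In dimension at least six it covers more. Eliashberg, Ogawa, and Yoshiyasu \cite{EOY} showed that $V\times\C$ can be a flexible Weinstein manifold with nonzero homology in the middle dimension, by taking for $V$ a Liouville manifold that is not Weinstein. In dimension four, $V$ is an open surface and $V\times\C$ is always subcritical. To our knowledge it has been open whether any other Liouville $4$-manifold is displaceable. The purpose of this paper is to answer that question.

In Section~\ref{sec:def} we associate a Stein structure on $\Sigma\times\C$ to a nonzero holomorphic $1$-form on a compact Riemann surface $\Sigma$. These complex surfaces are classical. In genus one they are the examples of Serre, see \cite[Chapter VI]{Hartshorne}, and complements of curves with flat normal bundle, of which they are instances, were studied by Ueda \cite{Ueda}. Stein structures on $\Sigma\times D^2$ also arise from Gompf's handle diagrams \cite{GompfStein}. Our main result, Theorem~\ref{thm:main}, says that when $\Sigma$ has genus at least two, every compact subset of the surface of Section~\ref{sec:def} is displaceable. Its second homology is nonzero, so it is not subcritical. The closest earlier flexibility result in dimension four that we know of is the $h$-principle of Dimitroglou Rizell \cite{DR} for Lagrangian concordances, which applies after sufficiently many stabilizations. Here the Stein structure is fixed in advance and the isotopy is explicit.

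The proof is a piece of surface dynamics. An area-preserving isotopy of $\Sigma$ lifts to a symplectic isotopy of $\Sigma\times\C$ that translates each fiber by an integral along the corresponding trajectory. A Hamiltonian isotopy of this type moves the fibers by vectors of mean zero. On the torus one of these vectors must vanish, which is a form of the Conley--Zehnder theorem \cite{CZ}. In higher genus we use the familiar fact that rotation sets need not be convex, cf.\ \cite{Pollicott}, to keep all the vectors far away from their mean.

Displaceability has consequences for the topology of symplectic fillings. Every finitely presented group is the fundamental group of a closed symplectic $4$-manifold \cite{GompfSum}, and of infinitely many Stein fillings of a contact manifold that depends on the group \cite{AO}. A fixed contact $3$-manifold $M$ can have Stein fillings of arbitrarily large Euler characteristic \cite{BVHM}, but their fundamental groups are all quotients of $\pi_1(M)$. Exact fillings are not subject to this restriction, as one sees from the Liouville domains with disconnected boundary of McDuff \cite{McDuff}, Geiges \cite{Geiges}, and Mitsumatsu \cite{Mitsumatsu}, and from their generalizations by Massoni \cite{Massoni}. Theorem~\ref{thm:groups} shows that no restriction survives: there is one contact $3$-manifold whose exact fillings realize all finitely presented groups. The main step is Theorem~\ref{thm:bundles}, which produces Liouville structures on bundles of bordered surfaces over $\Sigma$. They come from covers of the complement of many disjoint copies of a displaceable domain.

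The paper is organized as follows. Section~\ref{sec:def} contains the definitions and the statement of the main result, and Section~\ref{sec:app} contains the applications. We construct the displacing isotopy in Section~\ref{sec:isotopy} and the Liouville structures on surface bundles in Section~\ref{sec:bundles}. Two routine proofs from Section~\ref{sec:def} are given in Appendix~\ref{app:stein}.

\section{Definition of the Stein surfaces}\label{sec:def}

We fix terminology in Section~\ref{ssec:liouville} and define the surfaces in Section~\ref{ssec:surfaces}. Section~\ref{ssec:examples} introduces the model used in all later calculations, and Section~\ref{ssec:boundary} describes its contact boundary. The main result is stated in Section~\ref{ssec:main}.

\subsection{Liouville domains}\label{ssec:liouville}

Contact structures are cooriented unless we say otherwise, and contactomorphisms preserve coorientations. A \emph{Liouville domain} is a compact manifold $W$ with a $1$-form $\lambda$ such that $d\lambda$ is symplectic and the vector field $Z$ defined by $\iota_Zd\lambda=\lambda$ points outward along $\pa W$. We also call $W$ an \emph{exact filling} of $(\pa W,\ker\lambda)$. In an \emph{exact cobordism}, $Z$ is allowed to point inward along some boundary components, which are called negative. The completion $\widehat W$ is obtained by attaching $[0,\infty)\times\pa W$ with the form $e^s\lambda|_{\pa W}$.

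\begin{definition}
A compact subset $Q$ of a symplectic manifold is \emph{displaceable} if $\Phi(Q)\cap Q=\varnothing$ for some compactly supported Hamiltonian diffeomorphism $\Phi$. A Liouville domain $W$ is displaceable if it is a displaceable subset of $\widehat W$.
\end{definition}

A subcritical Weinstein domain of dimension four has only $0$-handles and $1$-handles, so its second homology vanishes.

\begin{remark}\label{rmk:glue}
The flow of $Z$ embeds the whole symplectization $\R\times\pa W$ in $\widehat W$. The graph of a function $h\colon\pa W\to\R$ therefore bounds a Liouville domain diffeomorphic to $W$, with contact form $e^h\lambda|_{\pa W}$. Consequently $W$ can be glued to a negative boundary component of an exact cobordism along any given contactomorphism.
\end{remark}

\subsection{The Stein surface of a holomorphic $1$-form}\label{ssec:surfaces}

Let $\Sigma$ be a compact connected Riemann surface and let $\eta=\eta_1+i\eta_2$ be a nonzero holomorphic $1$-form on it. Write $z=u+iv$ for the coordinate on $\C$. We use the same symbol for a form on $\Sigma$ and for its pullback to $\Sigma\times\C$.

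\begin{definition}
The complex surface $E=E(\Sigma,\eta)$ is the manifold $\Sigma\times\C$ with the following holomorphic charts. If $\zeta$ is a local holomorphic coordinate on $\Sigma$ and $f$ is a local primitive of $\eta$, then $(\zeta,\,z+\bar f)$ is a chart.
\end{definition}

Two primitives differ by a constant, so the charts are compatible and $E$ is a principal $\C$-bundle over $\Sigma$. Choose a positive area form $\sigma$ on $\Sigma$ with $\int_\Sigma\sigma=\int_\Sigma\eta_1\wedge\eta_2$. There is then a function $\psi\colon\Sigma\to\R$, unique up to a constant, with $\frac i2\pa\bar\pa\psi=\sigma-\eta_1\wedge\eta_2$. On $E$ we set
\[
\phi=|z|^2+\psi,\qquad \lambda=\tfrac i4(\bar\pa\phi-\pa\phi),\qquad \omega=d\lambda .
\]

\begin{proposition}\label{prop:stein}
The function $\phi$ is exhausting and strictly plurisubharmonic, and
\begin{equation}\label{eq:omega}
\omega=\sigma+(du+\eta_1)\wedge(dv-\eta_2).
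\end{equation}
For $R>\max\psi$, the set $\{\phi\le R\}$ is a Stein domain diffeomorphic to $\Sigma\times D^2$, and its completion is $(E,\lambda)$.
\end{proposition}

\begin{proposition}\label{prop:independent}
Up to symplectomorphism, $(E,\omega)$ depends only on the genus of $\Sigma$.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:stein}.

\subsection{Two examples}\label{ssec:examples}

First let $\Sigma=\C/(\Z+i\Z)$ and $\eta=d\zeta$. We may take $\psi=0$, and then $\lambda$ vanishes along $\{z=0\}$. This torus is an exact Lagrangian, so it is not displaceable \cite{Gromov}.

Next let $g\ge2$. Cut $g$ copies of the same torus along a short segment and glue them cyclically along the slits. The result is a $g$-fold cover of the torus, totally ramified over the two ends of the segment, and it has genus $g$. Call it $\Sigma_g$ and let $\eta$ be the pullback of $d\zeta$. A horizontal and a vertical circle that avoid the slit lift to curves $A_j$ and $B_j$ in the $j^{\rm th}$ sheet. These curves form a symplectic basis of $H_1(\Sigma_g;\Z)$, and curves in different sheets are disjoint. If we write $\per(\gamma)=\int_\gamma\bar\eta$, then
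\begin{equation}\label{eq:periods}
\per(A_j)=1,\qquad \per(B_j)=-i,\qquad j=1,\dots,g.
\end{equation}
For this pair $(\Sigma_g,\eta)$ we fix $\sigma$, $\psi$, and $R>\max\psi$, and we write
\[
E_g=E(\Sigma_g,\eta),\qquad W_g=\{\phi\le R\},\qquad Y_g=(\pa W_g,\ker\lambda).
\]
Radial projection in the fibers identifies $Y_g$ with $\Sigma_g\times S^1$.

\subsection{The contact boundary}\label{ssec:boundary}

\begin{definition}
A contact structure $\ker\alpha$ on $\Sigma_g\times S^1$ is \emph{horizontal} if $\alpha\wedge d\alpha$ gives the product orientation and $\alpha$ is positive on the oriented circles $\{p\}\times S^1$.
\end{definition}

Each fiber $\{p\}\times\C$ of $E_g$ is a complex curve with holomorphic coordinate $z$, so $\lambda$ restricts to $\frac12(u\,dv-v\,du)$ on it. Thus $Y_g$ is horizontal. The pullback of a horizontal structure under an orientation-preserving covering of the circle factor is again horizontal.

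We need the following case of the classification of contact structures on circle bundles.

\begin{theorem}[{Giroux \cite[Section 3]{Giroux}; see also Honda \cite{Honda}}]\label{thm:giroux}
For $g\ge2$, any two positive contact structures on $\Sigma_g\times S^1$ that are transverse to the circle fibers are isotopic as unoriented contact structures.
\end{theorem}

\begin{corollary}\label{cor:horizontal}
Every horizontal contact structure on $\Sigma_g\times S^1$ is contactomorphic to $Y_g$ by a diffeomorphism isotopic to the identity.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:giroux} and Gray stability, only the coorientations need to be checked. A horizontal structure is isomorphic, as an oriented plane bundle, to the pullback of $T\Sigma_g$. Its Euler class therefore takes the value $2-2g\ne0$ on $[\Sigma_g]$, and reversing the coorientation would change the sign of this value.
\end{proof}

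\subsection{Displaceability}\label{ssec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
If $\Sigma$ has genus at least two, then every compact subset of $(E(\Sigma,\eta),\omega)$ is displaceable. In particular, for each $g\ge2$ the Stein domain $W_g\cong\Sigma_g\times D^2$ is displaceable and is not subcritical.
\end{theorem}

The proof is given in Section~\ref{sec:isotopy}. It is elementary and does not use Theorem~\ref{thm:giroux}.

\section{Applications}\label{sec:app}

This section draws consequences of Theorem~\ref{thm:main} and of its proof. We first consider disk bundles and Reeb dynamics, and then turn to exact fillings.

\subsection{Disk bundles}

\begin{proposition}
An oriented disk bundle over a closed connected oriented surface of genus $g$ admits a displaceable Liouville structure if and only if its Euler number is zero and $g\ge2$.
\end{proposition}

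\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. Conversely, let $W$ be such a bundle with a displaceable Liouville structure. The zero section has self-intersection zero, so the bundle is trivial.

If $g=0$, then $\pa W$ is the tight $S^1\times S^2$, which is planar. Symplectic fillings of planar contact manifolds have negative definite intersection form \cite{Etnyre}, and $S^2\times D^2$ does not.

If $g=1$, then $\pa W$ is the standard contact $T^3$, since no other contact structure on $T^3$ is strongly fillable \cite{Eliashberg}. Every exact filling of it is symplectomorphic to a star-shaped domain in $T^*T^2$ \cite{Wendl}. Hence $W$ contains a Lagrangian torus $L$ with $\pi_2(\widehat W,L)=0$, and such a torus is not displaceable \cite{Gromov}.
\end{proof}

\begin{remark}
Gompf's diagrams \cite{GompfStein} also give Stein structures on $\Sigma_g\times D^2$ with $|\langle c_1,[\Sigma_g]\rangle|<2g-2$. We do not know whether those are displaceable.
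\end{remark}

\subsection{A displaceable hypertight hypersurface}

The boundary of a displaceable Liouville domain carries a closed Reeb orbit that is contractible in the domain \cite{CF}. The next result shows that one cannot in general find an orbit that is contractible in the boundary. Recall that a contact manifold is \emph{hypertight} if it has a contact form without contractible closed Reeb orbits.

\begin{proposition}
For $g\ge2$, the boundary $Y_g$ of the displaceable domain $W_g$ is hypertight.
\end{proposition}

\begin{proof}
We use a theorem of Zung \cite{Zung}. It says that if a cooriented $C^2$ foliation of a closed oriented $3$-manifold has no invariant transverse measure, then its tangent planes can be $C^0$-approximated by a contact structure with a Reeb flow that has no contractible closed orbits.

Choose a homomorphism $\pi_1(\Sigma_g)\to PSL_2(\R)$ that factors through a free group and whose image contains two hyperbolic elements without a common fixed point on the circle. The associated circle bundle is pulled back from a graph, so it is trivial. A finite measure on the circle that is invariant under a hyperbolic element is supported on its two fixed points. The suspension foliation therefore has no invariant transverse measure. An approximating contact structure is transverse to the fibers, and it becomes horizontal after we reverse its coorientation and reflect $\Sigma_g$ as needed. Now apply Corollary~\ref{cor:horizontal}.
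\end{proof}

Hypertight contact manifolds are orderable \cite{AFM}, so a displaceable domain can also have orderable boundary.

\subsection{Liouville structures on surface bundles}\label{ssec:bundles}

Fix $g\ge2$. The classes $A_j-A_{j+1}$, $1\le j\le g-1$, are part of a basis of the Lagrangian summand spanned by $A_1,\dots,A_g$. Some symplectic automorphism of $H_1(\Sigma_g;\Z)$ therefore sends $A_j$ to $A_j-A_{j+1}$ for $j<g$, and every such automorphism is induced by a diffeomorphism. We may thus fix disjoint simple closed curves $\delta_1,\dots,\delta_{g-1}$ with connected complement and with
\begin{equation}\label{eq:deltas}
\per(\delta_j)=0,\qquad j=1,\dots,g-1.
\end{equation}

Let $S$ be a compact connected oriented surface with nonempty boundary, and let $\rho_1,\dots,\rho_{g-1}$ be diffeomorphisms of $S$ that are the identity near $\pa S$. Cut $\Sigma_g\times S$ along each $\delta_j\times S$ and reglue by $\id\times\rho_j$. We denote the result by $X(S;\rho_1,\dots,\rho_{g-1})$. It is an $S$-bundle over $\Sigma_g$ with boundary $\Sigma_g\times\pa S$, and it depends only on the isotopy classes of the $\rho_j$ relative to $\pa S$.

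\begin{theorem}\label{thm:bundles}
Let $g$ and $S$ be as above.
\begin{enumerate}
\item The manifold $\Sigma_g\times S$ has a Liouville structure for which every boundary component is contactomorphic to $Y_g$.
\item If $\pa S$ is connected, then $X(S;\rho_1,\dots,\rho_{g-1})$ is an exact filling of $Y_g$ for every choice of $\rho_1,\dots,\rho_{g-1}$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:bundles} in Section~\ref{sec:bundles}. When $S$ is an annulus, Liouville structures on $\Sigma_g\times S$ can also be obtained from foliations without invariant transverse measure \cite{Massoni}.

\begin{corollary}
For every $h\ge0$, the Stein fillable contact manifold $Y_g$ has an exact filling with $b_1=2g+2h$ and $b_3=2h$.
\end{corollary}

\begin{proof}
Take $\Sigma_g\times S$, where $S$ has genus $h$ and one boundary component.
\end{proof}

By contrast, every Stein filling of $Y_g$ has $b_1\le 2g+1$ and $b_3=0$.

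\subsection{Exact fillings with arbitrary fundamental group}

Choose a Legendrian link $\Lambda\subset Y_4$ whose components normally generate $\pi_1(Y_4)$, and let $M$ be the result of Legendrian surgery on $\Lambda$. It is a closed connected Stein fillable contact $3$-manifold.

\begin{theorem}\label{thm:groups}
Every finitely presented group is the fundamental group of an exact filling of $M$.
\end{theorem}

\begin{proof}
Let $G$ be finitely presented. It is the fundamental group of a closed oriented smooth $4$-manifold, and this manifold has a trisection \cite{GK}. A trisection diagram consists of a closed oriented surface $F$ and three systems $\mathcal C_1,\mathcal C_2,\mathcal C_3$ of curves on $F$. Each system consists of disjoint simple closed curves with connected complement, and $G$ is the quotient of $\pi_1(F)$ by the normal closure of all the curves \cite{AGK}.

Let $S$ be the complement in $F$ of a small open disk away from the curves, with a base point on $\pa S$. Let $\rho_j$ be the product of the Dehn twists along the curves of $\mathcal C_j$. We claim that the elements $y^{-1}\rho_j(y)$, $y\in\pi_1(S)$, have the same normal closure as the curves of $\mathcal C_j$. Indeed, $\rho_j$ changes a loop by inserting copies of these curves, which gives one inclusion. For the other, let $c\in\mathcal C_j$. Since the complement of $\mathcal C_j$ is connected, some based loop $y$ crosses $c$ once and misses the other curves of $\mathcal C_j$. Then $y^{-1}\rho_j(y)$ is conjugate to $c^{\pm1}$.

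By Theorem~\ref{thm:bundles}, $X=X(S;\rho_1,\rho_2,\rho_3)$ is an exact filling of $Y_4$. The base point of $S$ gives a section of $X\to\Sigma_4$ that lies in $\pa X$, so
\[
\pi_1(X)=\pi_1(S)\rtimes\pi_1(\Sigma_4).
\]
The complement of $\delta_1\cup\delta_2\cup\delta_3$ is connected, and hence the image of $\pi_1(\Sigma_4)$ in the automorphism group of $\pi_1(S)$ is generated by $\rho_1,\rho_2,\rho_3$.

Attach Weinstein handles to $X$ along $\Lambda$. The result is an exact filling of $M$. Its fundamental group is the quotient of $\pi_1(X)$ by the normal closure of the image of $\pi_1(\pa X)$, and this image is generated by $\pi_1(\Sigma_4)$ and $\pa S$. The quotient is therefore $\pi_1(S)$ modulo $\pa S$ and all elements $y^{-1}\rho_j(y)$. By the claim it is $G$.
\end{proof}

\section{Geometric constructions for displacing compact sets}\label{sec:isotopy}

\subsection{A refined statement and overview}

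Throughout this section $g\ge2$, and we work in the model $E_g$ of Section~\ref{ssec:examples}. The following statement implies Theorem~\ref{thm:main} and also provides the control needed in Section~\ref{sec:bundles}.

\begin{theorem}\label{thm:isotopy}
There are an embedded polygonal arc $K\subset\{|z|\ge1\}$, a constant $c_0$, and a Hamiltonian isotopy $\Phi_t$, $t\ge0$, of $(E_g,\omega)$, not compactly supported, such that
\[
\Phi_t(p,z)=\bigl(\varphi_t(p),\,z+D_t(p)\bigr),\qquad \dist\bigl(D_t(p),tK\bigr)\le c_0
\]
for all $p$, $z$, and $t$. Here $\varphi_t$ is an isotopy of $\Sigma_g$ and $D_t\colon\Sigma_g\to\C$ is smooth.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:independent} it is enough to consider $E_g$. A compact subset lies in $Q=\{|z|\le r\}$ for some $r$. Since $|D_t|\ge t-c_0$, we have $\Phi_T(Q)\cap Q=\varnothing$ when $T>2r+c_0$. Multiply the Hamiltonian by a compactly supported function that equals $1$ near the compact set $\bigcup_{0\le t\le T}\Phi_t(Q)$. The new isotopy has compact support and agrees with $\Phi_t$ on $Q$ for $t\le T$. Finally, $W_g$ is not subcritical because $H_2(W_g;\Z)\cong\Z$.
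\end{proof}

The isotopy $\Phi_t$ will be the composition of two symplectic flows. The first moves every fiber a distance of order $t$, but it is not Hamiltonian. The second cancels the flux of the first and moves fibers only a bounded distance. We compute fluxes in Section~\ref{ssec:flux}, estimate the motion of the fibers in Section~\ref{ssec:twist}, and combine the two in Section~\ref{ssec:proof}.

\subsection{Symplectic vector fields and their fluxes}\label{ssec:flux}

Let $V$ be a symplectic vector field on $E_g$, so that $\iota_V\omega$ is closed. Define $\Flux(V)\in H_1(\Sigma_g;\R)$ by requiring
\[
\int_{\Flux(V)}\beta=\int_{\Sigma_g\times\{0\}}\beta\wedge\iota_V\omega
\]
for every closed $1$-form $\beta$ on $\Sigma_g$. By Poincar\'e duality, $V$ is Hamiltonian exactly when $\Flux(V)=0$.

\begin{lemma}\label{lem:translation}
The vector field $U=\pa_u-\pa_v$ is symplectic, and
\[
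\Flux(U)=-\sum_{j=1}^g(A_j+B_j).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:omega} we have $\iota_U\omega=du+dv+\kappa$, where $\kappa=\eta_1-\eta_2$. The form $\kappa$ is closed, with periods $1$ on $A_j$ and $-1$ on $B_j$. The bilinear relations give
\[
\int_{\Sigma_g}\beta\wedge\kappa
=\sum_j\left(\int_{A_j}\beta\int_{B_j}\kappa-\int_{B_j}\beta\int_{A_j}\kappa\right)
=-\sum_j\int_{A_j+B_j}\beta. \qedhere
\]
\end{proof}

For a vector field $X$ on $\Sigma_g$, consider the lift
\[
\widetilde X=X-\eta_1(X)\,\pa_u+\eta_2(X)\,\pa_v .
\]
It is annihilated by $du+\eta_1$ and by $dv-\eta_2$, so
\begin{equation}\label{eq:lift}
\iota_{\widetilde X}\,\omega=\iota_X\sigma .
\end{equation}
Thus $\widetilde X$ is symplectic if $X$ preserves area. If $f_t$ is the flow of $X$, then the flow of $\widetilde X$ exists for all time and is
\begin{equation}\label{eq:flow}
(p,z)\mapsto\left(f_t(p),\ z-\int_0^t\bar\eta(X)\bigl(f_\tau(p)\bigr)\,d\tau\right).
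\end{equation}
It commutes with the flow of $U$, which is translation of $z$ by $t(1-i)$.

\subsection{Twist flows}\label{ssec:twist}

Let $\gamma\subset\Sigma_g$ be an oriented simple closed curve. Choose a thin closed annular neighborhood $N_\gamma$ with coordinates $(s,r)\in\R/\Z\times[-\epsilon,\epsilon]$ such that $\sigma=ds\wedge dr$ and $\gamma$ is the circle $r=0$, oriented by $s$. Choose a smooth function $h_\gamma(r)\ge0$ with support in $(-\epsilon,\epsilon)$ and integral $1$, and extend it by zero to $\Sigma_g$. The \emph{twist field} of $\gamma$ is
\[
X_\gamma=h_\gamma\,\pa_s .
\]

\begin{lemma}\label{lem:twist}
The vector field $\widetilde X_\gamma$ is symplectic, and $\Flux(\widetilde X_\gamma)=[\gamma]$. Its time $t$ flow changes the $z$-coordinate of $(p,z)$ by
\[
-t\,h_\gamma(p)\per(\gamma)+e_t(p),
\]
where $e_t(p)$ is bounded uniformly in $t$ and $p$.
\end{lemma}

\begin{proof}
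The form $\iota_{X_\gamma}\sigma=h_\gamma\,dr$ is closed. On $N_\gamma$, a closed $1$-form $\beta$ differs from $(\int_\gamma\beta)\,ds$ by an exact form, so $\int\beta\wedge h_\gamma\,dr=\int_\gamma\beta$. Together with \eqref{eq:lift}, this proves the first assertion.

Similarly, $\bar\eta=\per(\gamma)\,ds+dk$ on $N_\gamma$ for a smooth function $k\colon N_\gamma\to\C$. Since $h_\gamma$ is constant along trajectories, for $p\in N_\gamma$ the integral in \eqref{eq:flow} equals
\[
t\,h_\gamma(p)\per(\gamma)+k(f_t(p))-k(p).
\]
The function $k$ is bounded. Over the complement of $N_\gamma$ the flow is the identity.
\end{proof}

\subsection{The displacing isotopy}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:isotopy}]
The curves $A_1$ and $B_2$ are disjoint; this is the point at which $g\ge2$ is needed. Choose their annuli to be disjoint, and set
\[
V=U+g\widetilde X_{A_1}+g\widetilde X_{B_2}.
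\]
The three summands commute. Let $F_t$ be the flow of $V$. By Lemma~\ref{lem:twist} and \eqref{eq:periods}, $F_t$ changes the $z$-coordinate of $(p,z)$ by $t\,m(p)$ plus a uniformly bounded term, where
\[
m(p)=1-i-g\,h_{A_1}(p)+i\,g\,h_{B_2}(p).
\]
At each point at least one of $h_{A_1}$ and $h_{B_2}$ vanishes. If $L$ is an upper bound for $g\,h_{A_1}$ and $g\,h_{B_2}$, it follows that $m$ takes its values in
\[
K=\{1-i-\tau \mid 0\le\tau\le L\}\ \cup\ \{1-i+i\tau\mid 0\le\tau\le L\}.
\]
This is an embedded arc made of two segments. The first lies in the line $v=-1$ and the second in the line $u=1$, so $K\subset\{|z|\ge1\}$.

We now cancel the flux. By Lemmas~\ref{lem:translation} and~\ref{lem:twist},
\[
-\Flux(V)=\sum_{j=1}^g(A_j+B_j)-gA_1-gB_2 .
\]
This class is integral, and it is primitive because the coefficient of $A_2$ is $1$. It is therefore represented by an oriented simple closed curve $\gamma$. By \eqref{eq:periods},
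\[
\per(\gamma)=g(1-i)-g+gi=0 .
\]
Let $G_t$ be the flow of $\widetilde X_\gamma$. By Lemma~\ref{lem:twist}, it changes $z$ by an amount that is bounded independently of $t$.

Define $\Phi_t=F_t\circ G_t$. Both flows cover flows on $\Sigma_g$ and act on the fibers by translations. Hence $\Phi_t$ has the required form, and $D_t(p)$ lies within a bounded distance of $tK$. The isotopy $\Phi_t$ is generated by the vector field $V_t=V+(F_t)_*\widetilde X_\gamma$, and
\[
\iota_{V_t}\omega=\iota_V\omega+(F_t^{-1})^*\bigl(\iota_{\widetilde X_\gamma}\omega\bigr).
\]
Since $F_t$ acts trivially on cohomology, $\Flux(V_t)=\Flux(V)+[\gamma]=0$ for every $t$. Thus $\Phi_t$ is Hamiltonian.
\end{proof}

\section{Exact cobordisms and surface bundles}\label{sec:bundles}

In this section we prove Theorem~\ref{thm:bundles}. Section~\ref{ssec:cobordism} constructs an exact cobordism by deleting displaced copies of $W_g$ from a large domain in $E_g$. In Section~\ref{ssec:products} we pass to a covering space and fill its negative boundary components. The monodromies are inserted in Section~\ref{ssec:monodromy}.

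\subsection{A cobordism with many negative ends}\label{ssec:cobordism}

We begin with a change of coordinates. Choose disjoint closed annuli $N_j$ around the curves $\delta_j$ of Section~\ref{ssec:bundles}. By \eqref{eq:deltas}, there is a smooth function $k\colon\Sigma_g\to\C$ with $dk=\bar\eta$ on every $N_j$. For the rest of this section we identify $E_g$ with $\Sigma_g\times\C$ using the fiber coordinate $w=z+k(p)$. By \eqref{eq:omega},
\begin{equation}\label{eq:product}
\omega=\sigma+\omega_0\quad\text{on }N_j\times\C,\qquad\text{where }\omega_0=\tfrac i2\,dw\wedge d\bar w .
\end{equation}

\begin{lemma}\label{lem:cobordism}
For each $n\ge1$ there are closed disks in $\C$,
\[
\Delta_\ell'\subset\Delta_\ell\subset D\subset D^+,\qquad \ell=1,\dots,n,
\]
each contained in the interior of the next and with $\Delta_1,\dots,\Delta_n$ pairwise disjoint, such that the following holds. Put
\[
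P=D^+\setminus\bigcup_\ell\inr\Delta_\ell',\qquad P'=D\setminus\bigcup_\ell\inr\Delta_\ell .
\]
Then $\Sigma_g\times P$ is an exact cobordism with negative boundary $\bigcup_\ell\Sigma_g\times\pa\Delta_\ell'$ and positive boundary $\Sigma_g\times\pa D^+$. The contact structure on each boundary component is horizontal when the circles are oriented counterclockwise. The symplectic form equals $\omega$ on $\Sigma_g\times P'$.
\end{lemma}

\begin{proof}
Let $K$ and $\Phi_t$ be as in Theorem~\ref{thm:isotopy}. Since $K$ is an arc that avoids $0$, it lies in the interior of a smoothly embedded closed disk $\Delta\subset\C\setminus\{0\}$. On $\Phi_t(W_g)$ the coordinate $w$ stays within a bounded distance of $tK$. Hence $\Phi_t(W_g)\subset\Sigma_g\times\inr(t\Delta)$ for all large $t$. Choose large numbers $t_1<\dots<t_n$ with ratios so large that the disks $\Delta_\ell=t_\ell\Delta$ are pairwise disjoint, and put $W^\ell=\Phi_{t_\ell}(W_g)$. Choose a round disk $D$ that contains all the $\Delta_\ell$ in its interior, and a sublevel set $W^+$ of $\phi$ that contains $\Sigma_g\times D$ and $W_g$ in its interior.

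Because $\Phi_t$ is Hamiltonian, the form $(\Phi_{t_\ell})_*\lambda-\lambda$ is exact. We can therefore add to $\lambda$ the differential of a function supported in $\bigcup_\ell\Sigma_g\times\inr\Delta_\ell$ so that the new form equals $(\Phi_{t_\ell})_*\lambda$ near $W^\ell$ for each $\ell$. With this form,
\[
C=W^+\setminus\bigcup_\ell\inr W^\ell
\]
is an exact cobordism. The maps $\Phi_t$ take fibers to fibers by translations, so on every boundary component the contact form is positive on the counterclockwise fiber circles.

The fibers of $W^\ell$ are round disks in $\inr\Delta_\ell$, and the fibers of $W^+$ are round disks that contain $D$ in their interiors. Each of these spaces of round disks is contractible, so each family can be deformed to a constant one, which we call $\Delta_\ell'$ or $D^+$. Fiberwise isotopy extension gives a diffeomorphism $C\to\Sigma_g\times P$ that covers the identity of $\Sigma_g$, preserves the orientations of the fibers, and is the identity on $\Sigma_g\times P'$. Transporting the Liouville form by this diffeomorphism proves the lemma.
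\end{proof}

\subsection{Products}\label{ssec:products}

The next lemma proves part (1) of Theorem~\ref{thm:bundles}, with an addition that we need for part (2).

\begin{lemma}\label{lem:product}
Let $S$ be a compact connected oriented surface with nonempty boundary. There is a Liouville form $\lambda_S$ on $\Sigma_g\times S$ for which every boundary component is contactomorphic to $Y_g$. Moreover, there are a subsurface $S'\subset S$, whose complement consists of a collar of $\pa S$ and finitely many disks, and an area form $\omega'$ on $S'$ such that
\[
d\lambda_S=\sigma+\omega'\quad\text{on }N_j\times S',\qquad j=1,\dots,g-1.
\]
\end{lemma}

\begin{proof}
Present $S$ as an orientation-preserving branched cover of a disk, with at most $n$ branch values for some $n\ge1$. Apply Lemma~\ref{lem:cobordism}, and identify the disk with $D^+$ so that the branch values lie in the interiors of distinct disks $\Delta_\ell'$. Let $\pi\colon S\to D^+$ be the covering map. The preimages of $\Delta_\ell'$ and of $\Delta_\ell$ are disjoint unions of disks.

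Pull the Liouville form on $\Sigma_g\times P$ back to the unbranched cover $\Sigma_g\times\pi^{-1}(P)$. This gives an exact cobordism whose boundary components are all horizontal. Each negative component has the form $\Sigma_g\times\pa d$, where $d$ is a component of some $\pi^{-1}(\Delta_\ell')$. Identify $d$ with $D^2$, preserving orientations. By Corollary~\ref{cor:horizontal} and Remark~\ref{rmk:glue}, we can glue a copy of $W_g\cong\Sigma_g\times D^2$ to this component along a contactomorphism that is smoothly isotopic to the identity.

After filling all negative components we have a Liouville domain. Its boundary components are contactomorphic to $Y_g$, again by Corollary~\ref{cor:horizontal}. Since the gluing maps are isotopic to the identity, the domain is diffeomorphic to $\Sigma_g\times S$ by a map that is the identity on $\Sigma_g\times\pi^{-1}(P')$. The last assertion follows from \eqref{eq:product}, with $S'=\pi^{-1}(P')$ and $\omega'=\pi^*\omega_0$.
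\end{proof}

\subsection{Inserting monodromy}\label{ssec:monodromy}

Assume now that $\pa S$ is connected. Regluing along $\delta_j\times S$ by a Dehn twist is a form of Luttinger surgery, see \cite{ADK}. We need to carry it out without losing exactness.

\begin{lemma}\label{lem:exact}
Fix $j$. Every isotopy class of diffeomorphisms of $S$ relative to $\pa S$ contains a map $\rho$ supported in $\inr S'$ such that, on $N_j\times S$,
\[
(\id\times\rho)^*\lambda_S-\lambda_S=dH
\]
for a function $H$ that vanishes near $N_j\times\pa S$.
\end{lemma}

\begin{proof}
The class is a product of Dehn twists and their inverses, and the twist curves can be isotoped into $\inr S'$. Using area-preserving models for the twists, we get a representative $\rho_0$ that is supported in $\inr S'$ and preserves $\omega'$.

Fix $p_0\in N_j$, and let $\mu$ be the restriction of $\lambda_S$ to $\{p_0\}\times S$. Then $d\mu=\omega'$ on $S'$, so $\rho_0^*\mu-\mu$ is closed. As $\pa S$ is connected, it is null-homologous in $S$. Every closed $1$-form on $S$ is therefore exact near $S\setminus\inr S'$, and so is cohomologous to a form supported in $\inr S'$. Choose a closed form $\beta$ supported in $\inr S'$ with $[\beta]=-[\rho_0^*\mu-\mu]$. Let $f$ be the time one flow of the vector field $X$ defined by $\iota_X\omega'=\beta$, and put $\rho=\rho_0\circ f$. Cartan's formula gives $[f^*\mu-\mu]=[\beta]$, and hence
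\[
[\rho^*\mu-\mu]=f^*[\rho_0^*\mu-\mu]+[f^*\mu-\mu]=0 .
\]

By Lemma~\ref{lem:product}, the map $\id\times\rho$ preserves $d\lambda_S$ on $N_j\times S$. Thus $(\id\times\rho)^*\lambda_S-\lambda_S$ is closed. It vanishes near $N_j\times\pa S$, and it is exact on $\{p_0\}\times S$. Loops in these two sets generate $H_1(N_j\times S)$, so the form has a primitive $H$. This primitive is constant near the connected set $N_j\times\pa S$, and we subtract the constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
Part (1) is contained in Lemma~\ref{lem:product}. For part (2), represent each $\rho_j$ as in Lemma~\ref{lem:exact}, with primitive $H_j$. Write $N_j=S^1\times[-2,2]$, with second coordinate $r$. Choose a smooth function $\chi(r)$ that equals $0$ for $r\le-1$ and $1$ for $r\ge1$.

For each $j$, delete the set $\{|r|\le1\}\times S$ from $\Sigma_g\times S$ and glue in a new copy of $(\inr N_j)\times S$. The gluing map, from the new copy to the old one, is the identity where $r<-1$ and is $\id\times\rho_j$ where $r>1$. The resulting manifold is $X(S;\rho_1,\dots,\rho_{g-1})$.

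Equip the new copy with the $1$-form $\lambda_S+d(\chi H_j)$. Its differential is the symplectic form $d\lambda_S$. It equals $\lambda_S$ where $r<-1$ and $(\id\times\rho_j)^*\lambda_S$ where $r>1$, so it fits together with the form $\lambda_S$ on the rest of the manifold. Near the boundary neither the manifold nor the form has changed. We have therefore obtained an exact filling of $Y_g$.
\end{proof}

\appendix
\section{The Stein structure and its deformations}\label{app:stein}

Here we give the two proofs postponed from Section~\ref{ssec:surfaces}.

\begin{proof}[Proof of Proposition~\ref{prop:stein}]
Let $f$ be a local primitive of $\eta$, so that $q=z+\bar f$ is holomorphic on $E$. Then
\[
|z|^2=|q|^2+|f|^2-2\operatorname{Re}(qf),
\]
and the last term is pluriharmonic. Since $\frac i2\eta\wedge\bar\eta=\eta_1\wedge\eta_2$, we get
\[
\omega=\tfrac i2\pa\bar\pa\phi
=\tfrac i2\,dq\wedge d\bar q+\eta_1\wedge\eta_2+\tfrac i2\pa\bar\pa\psi
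=\tfrac i2\,dq\wedge d\bar q+\sigma .
\]
This is a K\"ahler form, so $\phi$ is strictly plurisubharmonic. It is clearly exhausting. Substituting $dq=(du+\eta_1)+i(dv-\eta_2)$ gives \eqref{eq:omega}.

The critical points of $\phi$ lie in $\{z=0\}$. For $R>\max\psi$, the set
\[
W=\{\phi\le R\}=\{|z|^2\le R-\psi\}
\]
is thus a Stein domain, diffeomorphic to $\Sigma\times D^2$, that contains all critical points in its interior. The Liouville field is $Z=\frac14\nabla\phi$, where the gradient is taken in the K\"ahler metric. The form $dz=dq-\bar\eta$ has bounded norm in this metric, so
\[
0\le Z\phi=\tfrac14|d\phi|^2\le c\,(1+|\phi|)
\]
for some constant $c$. Hence $Z$ is complete. Since $Z\phi>0$ on $\{\phi\ge R\}$ and $\phi$ is exhausting, every backward trajectory enters $W$. The flow of $Z$ therefore identifies $E\setminus\inr W$ with $[0,\infty)\times\pa W$, which means that $E=\widehat W$.
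\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:independent}]
Identify the two underlying surfaces by an orientation-preserving diffeomorphism, and join the two complex structures by a smooth path $j_s$, $s\in[0,1]$. By Hodge theory, taking the cohomology class of the real part identifies the $j_s$-holomorphic $1$-forms with $H^1(\Sigma;\R)$, smoothly in $s$. As $H^1(\Sigma;\R)\setminus\{0\}$ is connected, the two given forms are joined by a smooth path of nonzero $j_s$-holomorphic forms. Join the area forms by a linear path, rescaled at each $s$ to have the required total area. The potentials $\psi_s$ can then be chosen to depend smoothly on $s$.

For $R>\max_{s}\max\psi_s$, the sets $\{|z|^2+\psi_s\le R\}$ form a smooth family of Liouville domains. The completions of homotopic Liouville domains are symplectomorphic \cite[Proposition 11.8]{CE}, and the result follows from Proposition~\ref{prop:stein}.
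\end{proof}

\end{document}
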